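\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\title[A sharp nonlocal Korn inequality]{A sharp nonlocal Korn inequality for all radial kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 26D10, 74B99}
\keywords{Nonlocal Korn inequality, fractional Sobolev spaces, uniform domains, Ornstein's non-inequality}

\begin{document}

\begin{abstract}
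We show that on a uniform domain, for $1<p<\infty$ and every radial kernel, projected differences and full differences define the same space of vector fields. For $p=1$ we characterize the radial kernels for which Korn's inequality holds. We also find the order of the best constant, jointly in $p$ and the kernel; on bounded domains this requires that long bonds do not dominate. For the fractional kernel with $p=1$, the best constant grows like $\big((1-s)\log\frac1{1-s}\big)^{-1}$ as $s\to1$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $\Omega\subset\R^d$ be a domain, $d\ge2$, let $1\le p<\infty$, and let $K\geq 0$ be a kernel. This paper compares the seminorms
\begin{align*}
[u]_{\cX}^p&=\int_\Omega\int_\Omega K(y-x)\left|\frac{u(y)-u(x)}{|y-x|}\cdot\frac{y-x}{|y-x|}\right|^p\dd y\dd x,\\
[u]_{\cW}^p&=\int_\Omega\int_\Omega K(y-x)\frac{|u(y)-u(x)|^p}{|y-x|^p}\dd y\dd x,
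\end{align*}
and the Banach spaces $\cW\subset\cX$ of fields $u\in L^p(\Omega;\R^d)$ for which they are finite. The first seminorm is the energy of linearized peridynamics. It records only the stretching of each \emph{bond} $(x,y)$, and it vanishes on the space $\cR$ of \emph{rigid motions} $Ax+x_0$ with $A^T=-A$. The nonlocal Korn inequality is the estimate
\begin{equation}\label{korn}
\inf_{R\in\cR}[u-R]_{\cW}\le \mathsf C\,[u]_{\cX}\qquad\text{for all }u\in L^p(\Omega;\R^d).
\end{equation}
From now on $\mathsf C\in[1,\infty]$ denotes the best constant in \eqref{korn}.

Scott and Mengesha \cite{SM} proved that $\cX=\cW$ for $\Omega=\R^d$, $1<p<\infty$ and the fractional kernel $K(z)=|z|^{p-d-sp}$, $0<s<1$. They also treated fields vanishing on the boundary of a half-space, and they posed the problem of finding general conditions on $K$ and $\Omega$ for the equivalence. For the fractional kernel, $C^1$ domains and domains with small Lipschitz constant were treated in \cite{MS22,Rut,HMMS}, and uniform domains in \cite{ADDLO}. On bounded Lipschitz domains, Mengesha and Scott \cite{MS26} showed that $\mathsf C$ is bounded independently of $s$ for fixed $p\in(1,\infty)$, and that $\mathsf C\le C/(1-s)$ for $p=1$ and $p=\infty$.

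Two recent works allow other kernels, for $1\le p<\infty$. Write $\rho(z)=K(z)|z|^{-p}$. Scott \cite{Scott} proves \eqref{korn} on bounded Lipschitz domains when $\rho$ is radial and nonincreasing, and $\rho(r/2)\le q\rho(r)$ near $0$ for some $q<2^{d+p}$. Harutyunyan and Mikayelyan \cite{HM}, using \cite{Har}, prove it on bounded uniform domains when $\rho$ is positive, almost decreasing and doubling, and satisfies two moment conditions. In both results the constant depends on the kernel, and kernels close to the critical singularity $\rho=|z|^{-d-p}$ are excluded.

We solve the problem for all radial kernels on uniform domains. Recall that $\Omega$ is \emph{uniform} with constant $a\ge1$ if any $x,y\in\Omega$ are joined by a curve $\gamma\subset\Omega$ with
\begin{equation}\label{unif}
|\gamma|\le a|x-y|,\qquad \min\{|\gamma_{xz}|,|\gamma_{zy}|\}\le a\,\delta(z)\quad\text{for all }z\in\gamma .
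\end{equation}
Here $|\gamma_{xz}|$ is the length of the subarc from $x$ to $z$, and $\delta(z)=\dist(z,\R^d\setminus\Omega)$. Examples are $\R^d$, half-spaces, bounded Lipschitz domains and the Koch snowflake. We put $D=\operatorname{diam}\Omega\in(0,\infty]$.

It is convenient to separate the bond lengths. Let $\sigma$ be normalized surface measure on $\mathbb S^{d-1}$. For $U\subset\R^d$ open and $r>0$ put
\[
X_r(u;U)^p=\int_U\int_{\mathbb S^{d-1}}\mathbf 1_U(x+r\omega)\,\big|(u(x+r\omega)-u(x))\cdot\omega\big|^p\dd\sigma(\omega)\dd x ,
\]
and define $W_r(u;U)$ in the same way with $|u(x+r\omega)-u(x)|^p$ as integrand. Given any nonzero Borel measure $m$ on $(0,D)$ with $\int\min\{1,r\}^p\dd m<\infty$, we set
\[
[u]_{\cX}^p=\int X_r(u;\Omega)^p\dd m(r),\qquad [u]_{\cW}^p=\int W_r(u;\Omega)^p\dd m(r).
\]
A radial kernel corresponds to $\dd m=|\mathbb S^{d-1}|K(r)r^{d-1-p}\dd r$. Singular measures, such as a single bond length, are also allowed.

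The order of the best constant is governed by one number. Let
\[
\Theta(t)=\Big(\int\min\{r,t\}^p\dd m(r)\Big)^{1/p},
\]
and let $N$ be the least integer $N\ge2$ such that
\begin{equation}\label{defN}
\Theta(2^{-N}t)\le\tfrac12\Theta(t)\qquad\text{for all finite }t\in(0,D].
\end{equation}
If there is no such integer, put $N=\infty$. Finally, let
\[
p^*=\max\Big\{p,\frac p{p-1}\Big\},\qquad
\Psi_p(N)=\begin{cases}N/\log N,&1\le p\le2,\\ N,&p>2,\end{cases}
\qquad \mathsf A=\min\{p^*,\Psi_p(N)\},
\]
with the conventions $1^*=\infty$ and $\Psi_p(\infty)=\infty$.

\begin{theorem}[\textbf{Sharp nonlocal Korn inequality}]\label{main}
Let $\Omega$ be uniform with constant $a$. There are $c_0\in(0,1)$ and $C\geq1$, depending only on $d$ and $a$, such that for every $1\le p<\infty$ and every $m$,
\[
C^{-1}\mathsf A\le\mathsf C\le C(1+b)^{1/p}\,\mathsf A .
\]
Here $b=0$ if $\Omega$ is unbounded, and otherwise
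\[
b=\frac{r_0^p\,m((r_0,D))}{\int_{(0,r_0]}r^p\dd m}\in[0,\infty],\qquad r_0=c_0D .
\]
The upper bound holds with $R=0$ in \eqref{korn} if $\Omega$ is unbounded. If $\Omega$ is bounded it holds with $R=\Pi u$, where $\Pi$ is a linear projection independent of $m$ and $p$.
\end{theorem}

Note that $b=0$ for kernels with horizon at most $r_0$, and $b<\infty$ as soon as $m$ charges $(0,r_0]$. When $b=0$ and $1<p<\infty$, Korn's inequality thus holds with the constant $Cp^*$, \emph{whatever the kernel}. This is the order of the classical Korn constant; see \cite{Cas}. For the equality of the spaces, $b$ plays no role.

\begin{corollary}\label{spaces}
Let $\Omega$ be uniform. If $1<p<\infty$, then $\cX=\cW$ for every $m$. If $p=1$ and $\Omega$ is bounded, then $\cX=\cW$ if and only if $N<\infty$.
\end{corollary}

For example, $K(z)=|z|^{-d}(\log|z|)^{-2}\mathbf 1_{|z|<1/2}$ has $N=\infty$, and is not covered by \cite{Scott,HM}. On a bounded uniform domain it gives $\cX=\cW$ exactly when $p>1$. For the kernels of \cite{SM} we obtain the order of the constant over the whole range of $s$ and $p$.

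\begin{corollary}\label{frac}
Let $\Omega$ be uniform and $K(z)=|z|^{p-d-sp}$, $0<s<1$. Up to factors depending only on $d$ and $a$,
\[
\mathsf C\asymp\min\Big\{\frac1{p-1},\ \frac1{(1-s)\log\frac2{1-s}}\Big\}\quad(1\le p\le2),\qquad
\mathsf C\asymp\min\Big\{p,\ \frac1{1-s}\Big\}\quad(2<p<\infty).
\]
\end{corollary}

In particular, for $p=1$ the bound $C/(1-s)$ of \cite{MS26} can be improved by a logarithm, and by no more. Neither radial symmetry nor the factor involving $b$ can simply be dropped; see Remarks \ref{rem1} and \ref{rem2}. We do not classify nonradial kernels, and we do not treat $p=\infty$.

The proof has four steps. The first is a Poincar\'e--Korn inequality that uses bonds of \emph{one} length. It rests on an infinitesimal analogue of the Beckman--Quarles theorem \cite{BQ} and a compactness argument. Related arguments with all bond lengths appear in \cite{MS26,HM}. As a consequence $X_r$ is equivalent to a $K$-functional, as in the classical theory of moduli of continuity \cite{JS}.

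The second step produces the logarithm. Over most ranges of scales the strain has almost constant direction, and such strains obey Korn's inequality even in $L^1$. For exactly constant direction, rigidity of this kind is known from the theory of functions of bounded deformation \cite{Rin}. We need a stable version that is uniform in the direction.

The third step is an extension operator. It is that of Jones \cite{Jones} with rigid motions in place of polynomials, as in \cite{DM,BC}; we show that it respects each bond length separately. The last step is a quantitative form of Ornstein's non-inequality \cite{Orn}. Our example is an explicit version of the laminate of Conti, Faraco and Maggi \cite{CFM}, written with Riesz products. Kazaniecki and Wojciechowski \cite{KW} used such products to prove quantitative non-inequalities. Sections \ref{s2}--\ref{s5} carry out the four steps in this order.

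\section{Preliminaries: bonds of a single length}\label{s2}

Constants $c,C>0$ depend only on $d$, $a$ and any parameters shown as subscripts. In particular they do not depend on $p$. We write $\|\cdot\|_U$ for the norm of $L^p(U)$, and we omit $U$ from $\|\cdot\|_U$, $X_r$ and $W_r$ when $U$ is the whole space. Put $B_\rho=B(0,\rho)$ and $e(v)=\sym\nabla v$.

For $R\in\cR$ we have $X_r(u-R;U)=X_r(u;U)\le W_r(u;U)\le2\|u\|_U$. Integration along segments gives, for locally Lipschitz $v$,
\begin{equation}\label{seg}
X_r(v)\le r\|e(v)\|,\qquad W_r(v)\le r\|\nabla v\|.
\end{equation}
Splitting a bond into $n$ equal parts gives $X_{nr}(u;B)\le nX_r(u;B)$ for every ball $B$. We also use the identity
\begin{equation}\label{second}
\partial_j\partial_kv_i=\partial_je(v)_{ik}+\partial_ke(v)_{ij}-\partial_ie(v)_{jk}.
\end{equation}

Let $\Pi_B$ be the $L^2(B)$-orthogonal projection onto $\cR$. Since $\cR$ is finite dimensional, $\|\Pi_Bu\|_B\le C\|u\|_B$, and so $\|u-\Pi_Bu\|_B\le C\inf_R\|u-R\|_B$. For the same reason, the norms of a rigid motion on two balls of comparable radii, at a distance bounded by a multiple of these radii, are comparable.

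\begin{lemma}\label{prop}
Let $U$ be open and $0<\beta\le1$. Let $y_0,\dots,y_n$ satisfy $|y_k-y_{k-1}|=r$ and $B(y_k,\beta r)\subset U$ for $1\le k\le n$. Then
\[
\|w\|_{U\cap B(y_0,2^{-n}\beta r)}\le C_{n,\beta}\big(\|w\|_{U\cap B(y_n,\beta r)}+X_r(w;U)\big).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon_k=2^{k-n}\beta$, and let $\Gamma$ be the cap of those $\omega\in\mathbb S^{d-1}$ with $|\omega-(y_k-y_{k-1})/r|<\varepsilon_{k-1}$. The map $\xi\mapsto\int_\Gamma|\xi\cdot\omega|\dd\sigma$ is a norm on $\R^d$. If $x\in U\cap B(y_{k-1},\varepsilon_{k-1}r)$ and $\omega\in\Gamma$, then $x+r\omega\in B(y_k,\varepsilon_kr)\subset U$. Hence
\[
|w(x)|\le C_{n,\beta}\int_\Gamma\Big(\big|(w(x+r\omega)-w(x))\cdot\omega\big|+|w(x+r\omega)|\Big)\dd\sigma .
\]
Take $L^p$ norms in $x$ and iterate in $k$.
\end{proof}

\begin{lemma}\label{null}
Let $v$ be smooth on $B(x_0,3)$, and suppose that $(v(z)-v(y))\cdot(z-y)=0$ whenever $|z-y|=1$. Then $e(v)(x_0)=0$.
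\end{lemma}

\begin{proof}
Restricting $v$ to a plane through $x_0$ and projecting its values, we may assume $d=2$. Let $J$ be the rotation by $\pi/2$. For a unit bond write $v(z)-v(y)=\psi(y,z)J(z-y)$. The three differences around a unit equilateral triangle sum to zero, so $\psi$ takes the same value on its three sides.

Fix $y$ with $|y-x_0|=1$. We have shown that $\omega\mapsto\psi(y,y+\omega)$ is invariant under rotation by $\pi/3$. Next keep $z=y+\omega$ fixed, move $y$ along the unit circle about $z$, and differentiate the hypothesis. This gives
\[
\psi(y,y+\omega)=-\omega\cdot\nabla v(y)J\omega .
\]
As a function of the polar angle of $\omega$, the right side has only the frequencies $0$ and $\pm2$. Being $\pi/3$-periodic, it is constant. Thus $v$ agrees with a rigid motion on the circle $\partial B(y,1)$.

Every $x$ near $x_0$ lies with $x_0$ on such a circle. Therefore $(v(x)-v(x_0))\cdot(x-x_0)=0$, and the claim follows on letting $x\to x_0$ along lines.
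\end{proof}

\begin{proposition}\label{ball}
For all $x$, $r>0$ and $u\in L^p(B(x,6r);\R^d)$,
\begin{equation}\label{PK}
\inf_{R\in\cR}\|u-R\|_{B(x,6r)}\le CX_r(u;B(x,6r)).
\end{equation}
Consequently, if $B$ is a ball of radius $\rho\ge6r$ and $u\in L^p(2B;\R^d)$, then
\begin{equation}\label{PK2}
\|u-\Pi_Bu\|_B\le C\frac\rho r\,X_r(u;2B).
\end{equation}
\end{proposition}

\begin{proof}
We may take $x=0$ and $r=1$. From any point of $B_6$, at most five unit steps toward the origin lead to $\overline{B_1}$. Lemma \ref{prop} with $\beta=1$ and a finite covering give
\begin{equation}\label{a1}
\|w\|_{B_6}\le C_1\big(\|w\|_{B_2}+X_1(w;B_6)\big).
\end{equation}

Let $Tw(x)=d\int\omega\,(\omega\cdot w(x+\omega))\dd\sigma$. Since $d\int\omega\otimes\omega\dd\sigma$ is the identity matrix, $\|w-Tw\|_{B_5}\le d\,X_1(w;B_6)$. Hence $\|w-T^2w\|_{B_2}\le CX_1(w;B_6)$. The operator $T^2$ is convolution with a matrix-valued measure dominated by $d^2\sigma*\sigma$, and $\sigma*\sigma$ is absolutely continuous because $d\ge2$. So $T^2w=k*w$ with $k\in L^1(B_2)$. Choose $k_0\in C_c^\infty(B_2)$ with $\|k-k_0\|_{L^1}\le1/(2C_1)$. Absorbing the term $(k-k_0)*w$ in \eqref{a1}, we obtain
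\begin{equation}\label{a2}
\|w\|_{B_6}\le C\big(\|k_0*w\|_{B_2}+X_1(w;B_6)\big).
\end{equation}

Suppose that \eqref{PK} fails for $p=1$. Then there are $w_j$ with $\|w_j\|_{B_6}=\inf_R\|w_j-R\|_{B_6}=1$ and $X_1(w_j;B_6)\to0$. Along a subsequence, $k_0*w_j$ converges uniformly on $B_2$. By \eqref{a2} applied to differences, $w_j$ converges in $L^1(B_6)$ to some $w\notin\cR$ with $X_1(w;B_6)=0$. Lemma \ref{null} applies to the mollifications of $w$ at each $x_0\in B_2$, so $w=R$ on $B_2$ for some $R\in\cR$. Then \eqref{a1} for $w-R$ gives $w=R$ on $B_6$, a contradiction.

For general $p$, take the $R$ given by the case $p=1$. By H\"older's inequality,
\[
\|k_0*(u-R)\|_{B_2}\le C\|u-R\|_{L^1(B_6)}\le CX_1(u;B_6),
\]
and \eqref{a2} yields \eqref{PK}.

To get \eqref{PK2}, apply \eqref{PK} with bond length $nr$, where $n=\lceil\rho/(6r)\rceil$. Then $\rho\le6nr\le2\rho$, and $X_{nr}\le nX_r$ on balls.
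\end{proof}

For $u\in L^p(\R^d;\R^d)$ define
\[
g(r)=g(r,u)=\inf\Big\{\big(\|u-v\|^p+r^p\|e(v)\|^p\big)^{1/p}:\ v\in C^\infty\cap L^p,\ e(v)\in L^p\Big\}.
\]
Then $g$ is nondecreasing, $g(r)/r$ is nonincreasing, $g(0+)=0$ and $g\le\|u\|$. Moreover $g(r)^p$ is a concave function of $r^p$.

\begin{proposition}\label{Kfun}
For all $r>0$ we have $cX_r(u)\le g(r)\le CX_r(u)$. If $1<p<\infty$, then also $W_r(u)\le Cp^*g(r)$.
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{seg}. For the second, let $\{x_i\}$ be a maximal $r$-separated set. Let $\{\varphi_i\}$ be a smooth partition of unity subordinate to the balls $B^i=B(x_i,6r)$, with $|\nabla\varphi_i|\le C/r$. Take $R_i$ from \eqref{PK} on $B^i$ and put $v=\sum\varphi_iR_i$. Then
\[
u-v=\sum\varphi_i(u-R_i),\qquad e(v)=\sum\sym\big((R_i-u)\otimes\nabla\varphi_i\big).
\]
The balls have bounded overlap, so $\|u-v\|+r\|e(v)\|\le CX_r(u)$.

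By \eqref{second}, $\nabla v$ is obtained from $e(v)$ by second order Riesz transforms, whose $L^p$ norms are at most $Cp^*$ \cite[Chapters II--III]{Stein}. Hence $W_r(u)\le2\|u-v\|+Cp^*r\|e(v)\|$ for every admissible $v$.
\end{proof}

\section{A logarithmic gain on the whole space}\label{s3}

\subsection{Strains of almost constant direction}
In this subsection $d=2$. We fix a radial mollifier $\phi\in C_c^\infty(B_1)$. Matrices carry the Frobenius product $S:F$ and the Frobenius norm.

\begin{lemma}\label{polar}
Let $V\in C^\infty(\overline{B_4};\R^2)$, let $S$ be a symmetric matrix with $|S|=1$, and put $G=e(V)-(S:e(V))S$. Then for $|h|\le1$,
\[
\|\nabla V(\cdot+h)-\nabla V\|_{B_1}\le C\mathcal N,\qquad\text{where }\ \mathcal N=\|e(V)\|_{B_4}+\sum_{j=0}^2\|\nabla^jG\|_{B_4}.
\]
The constant does not depend on $S$.
\end{lemma}

\begin{proof}
After an orthogonal change of variables, $S$ is a multiple of $\operatorname{diag}(1,\kappa)$ with $|\kappa|\le1$. By continuity we may assume $\kappa\ne0$. Put $\theta=|\kappa|^{1/2}$ and
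\[
f=\partial_1V_1,\quad w=\partial_1V_2,\quad \alpha=\partial_1V_2+\partial_2V_1=2G_{12},\quad\beta=\partial_2V_2-\kappa\partial_1V_1=G_{22}-\kappa G_{11}.
\]
The entries of $\nabla V$ are combinations of $w$ and the entries of $e(V)$, so it suffices to estimate $w(\cdot+h)-w$. We have
\begin{equation}\label{CR}
\partial_1w+\partial_2f=\partial_1\alpha,\qquad\partial_2w-\kappa\,\partial_1f=\partial_1\beta .
\end{equation}

For a function $\chi$ write $\chi^\theta(x)=\theta^{-1}\chi(x_1/\theta,x_2)$, and let $\bar w=\phi^\theta*w$. By \eqref{CR},
\[
\partial_1\bar w=-\partial_2\phi^\theta*f+\phi^\theta*\partial_1\alpha,\qquad
\partial_2\bar w=\kappa\,\partial_1\phi^\theta*f+\phi^\theta*\partial_1\beta .
\]
Since $\|\partial_2\phi^\theta\|_{L^1}+|\kappa|\|\partial_1\phi^\theta\|_{L^1}\le C$, we get $\|\nabla\bar w\|_{B_2}\le C\mathcal N$. It remains to show that $\|w-\bar w\|_{B_2}\le C\mathcal N$.

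Suppose $\kappa>0$. Then \eqref{CR} gives $(\theta^2\partial_1^2+\partial_2^2)w=\theta^2\partial_1^2\alpha+\partial_1\partial_2\beta$. Let $\Gamma$ be the logarithmic potential of $\delta_0-\phi$, so that $\Delta\Gamma=\delta_0-\phi$. It is integrable, and it vanishes outside $B_1$ by the mean value property. Hence
\[
w-\bar w=\Gamma^\theta*(\theta^2\partial_1^2\alpha+\partial_1\partial_2\beta)\quad\text{on }B_2,
\]
and the claim follows because $\|\Gamma^\theta\|_{L^1}=\|\Gamma\|_{L^1}$.

Suppose $\kappa<0$, and let $\xi_\pm=(\pm\theta,1)$. Then \eqref{CR} gives
\[
\xi_\pm\cdot\nabla(w\pm\theta f)=\partial_1\beta\pm\theta\,\partial_1\alpha .
\]
Integrating along $\xi_\pm$ shows that $\|w(\cdot-s\xi_\pm)-w\|_{B_3}\le C\mathcal N$ whenever $|s\xi_\pm|\le1$. Each $y$ in the support of $\phi^\theta$ equals $s_+\xi_++s_-\xi_-$ with $s_\pm=(y_2\pm y_1/\theta)/2$, and $|s_\pm\xi_\pm|\le1$. Thus $\|w(\cdot-y)-w\|_{B_2}\le C\mathcal N$. Averaging in $y$ proves the claim.
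\end{proof}

Let $H_\tau=e^{\tau\Delta}$ be the heat semigroup. The next lemma says that the rotation changes by a bounded amount over a range of scales, however long, unless the norm of the strain drops over that range.

\begin{lemma}\label{block}
Let $v\in L^p(\R^2;\R^2)$ with $e(v)\in L^p$. For $\tau>0$ and $\mu\ge2$,
\[
\|\nabla(H_\tau-H_{\mu\tau})v\|\le C\|e(v)\|+C\mu^4\big(\|H_\tau e(v)\|^p-\|H_{\mu\tau}e(v)\|^p\big)^{1/p}.
\]
\end{lemma}

\begin{proof}
By scaling assume $(\mu-1)\tau=1$. Then $\varepsilon=\sqrt\tau$ satisfies $1\le\varepsilon^{-2}\le\mu$. Put
\[
V=H_\tau v,\qquad F=e(V),\qquad\eta=H_1|F|-|H_1F|\ge0 .
\]
Since $(s-t)^p\le s^p-t^p$ for $s\ge t\ge0$, we have $\|\eta\|^p\le\|F\|^p-\|H_1F\|^p$. It therefore suffices to bound $\|\nabla V-H_1\nabla V\|$ by $C\|e(v)\|+C\mu^4\|\eta\|$.

Fix $x$, and choose a symmetric $S$ with $|S|=1$ and $S:H_1F(x)=|H_1F(x)|$. Then $\eta(x)=H_1(|F|-S:F)(x)$. The function $|F|-S:F$ is nonnegative, so
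\[
\int_{B(x,5)}(|F|-S:F)\le C\eta(x).
\]
The field $G=F-(S:F)S$ satisfies $|G|^2\le2|F|(|F|-S:F)$. Hence
\[
\mu^2|G|\le|F|+\mu^4(|F|-S:F).
\]
With $\phi_\varepsilon=\varepsilon^{-2}\phi(\cdot/\varepsilon)$ it follows that
\[
\sum_{j=0}^2\|\nabla^j\phi_\varepsilon*G\|_{B(x,4)}\le C\varepsilon^{-4}\|G\|_{L^1(B(x,5))}\le C\|F\|_{B(x,5)}+C\mu^4\eta(x).
\]
Lemma \ref{polar}, applied to $\tilde V=\phi_\varepsilon*V$, gives for $|h|\le1$
\[
\|\nabla\tilde V(\cdot+h)-\nabla\tilde V\|_{B(x,1)}\le C\|F\|_{B(x,5)}+C\mu^4\eta(x).
\]
This inequality no longer involves $S$, and we take its $L^p$ norm in $x$. By \eqref{second},
\[
\|\nabla\tilde V-\nabla V\|\le\varepsilon\|\nabla^2V\|\le C\varepsilon\|\nabla H_\tau e(v)\|\le C\|e(v)\|.
\]
Splitting a general $h\in\R^2$ into steps of length at most one, we conclude that
\[
\|\nabla V(\cdot+h)-\nabla V\|\le C(1+|h|)\big(\|e(v)\|+\mu^4\|\eta\|\big).
\]
Averaging in $h$ against the heat kernel completes the proof.
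\end{proof}

\begin{corollary}\label{bern}
For $v$ as above, $\tau>0$ and every integer $k\ge2$,
\[
\|\nabla(H_\tau-H_{4^k\tau})v\|\le C\Psi_p(k)\|e(v)\|.
\]
\end{corollary}

\begin{proof}
Let $1\le n\le k$ and $\mu=4^{k/n}$. Apply Lemma \ref{block} at the times $\tau,\mu\tau,\dots,\mu^{n-1}\tau$ and add. The differences of $p$-th powers telescope, so H\"older's inequality gives the bound
\[
C\big(n+\mu^4n^{1-1/p}\big)\|e(v)\|.
\]
The choice $n=k$ settles the case $p>2$, and also the case of bounded $k$. If $p\le2$ and $k$ is large, take $n=\lceil32k/\log_2k\rceil\le k$. Then $\mu^4\le k^{1/4}$, so $\mu^4n^{1-1/p}\le k^{3/4}\le Ck/\log k$.
\end{proof}

\subsection{A Marchaud-type inequality}
We return to general $d\ge2$.

\begin{proposition}\label{marchaud}
For $u\in L^p(\R^d;\R^d)$, $r>0$ and every integer $k\ge2$,
\[
W_r(u)\le C\Psi_p(k)\sum_{j\ge0}2^{-kj}X_{2^{kj}r}(u).
\]
\end{proposition}

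\begin{proof}
First let $d=2$. Put $t_j=2^{kj}r$ and $u_j=H_{t_j^2}u$. For any $v$ admissible in the definition of $g$, Corollary \ref{bern} gives
\[
\|\nabla(u_j-u_{j+1})\|\le Ct_j^{-1}\|u-v\|+C\Psi_p(k)\|e(v)\|.
\]
Hence $\|\nabla(u_j-u_{j+1})\|\le C\Psi_p(k)g(t_j)/t_j$. By \eqref{second} we have $\|\Delta H_\tau v\|\le C\tau^{-1/2}\|e(v)\|$. Integrating over $0<\tau<r^2$ gives $\|v-H_{r^2}v\|\le Cr\|e(v)\|$, and so $\|u-u_0\|\le Cg(r)$. Since $\|\nabla u_j\|\to0$,
\[
W_r(u)\le2\|u-u_0\|+r\sum_{j\ge0}\|\nabla(u_j-u_{j+1})\|\le C\Psi_p(k)\sum_{j\ge0}2^{-kj}g(t_j).
\]
Now apply Proposition \ref{Kfun}.

For $d>2$ we slice. Given a two-dimensional subspace $\pi$ with orthogonal projection $P_\pi$, and $y\in\pi^\perp$, define $u_{\pi,y}(z)=P_\pi u(y+z)$ for $z\in\pi$. Choose $\pi$ uniformly at random and then a unit vector $\omega\in\pi$ uniformly. Then $\omega$ has law $\sigma$. Given $\omega$, the plane $\pi$ is spanned by $\omega$ and a uniform unit vector of $\omega^\perp$, so the conditional mean of $|P_\pi\xi|$ is at least $c|\xi|$ for every $\xi\in\R^d$. By Fubini's theorem and Jensen's inequality,
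\[
\iint X_t(u_{\pi,y})^p\dd y\dd\pi=X_t(u)^p,\qquad\iint W_r(u_{\pi,y})^p\dd y\dd\pi\ge c^pW_r(u)^p .
\]
Apply the planar inequality to $u_{\pi,y}$ and use Minkowski's inequality in $(\pi,y)$.
\end{proof}

\section{An extension operator for uniform domains}\label{s4}

We record two standard consequences of \eqref{unif}, with $c_1=1/(6a)$.
\begin{itemize}
\item[(U1)] For $x\in\overline\Omega$ and finite $\rho\in(0,D]$ there is $z\in\Omega$ with $|z-x|\le\rho$ and $\delta(z)\ge c_1\rho$.
\item[(U2)] If $\delta(x),\delta(y)\ge\rho$, then $\delta\ge\rho/(2a)$ on the curve in \eqref{unif}.
\end{itemize}
For (U1), join a point of $\Omega$ near $x$ to a point at distance at least $\rho/3$ from it, and stop at arclength $\rho/6$. For (U2), distinguish whether or not a point is within arclength $\rho/2$ of an endpoint. By (U1) and the Lebesgue density theorem, $\partial\Omega$ is a null set.

\begin{lemma}\label{bdry}
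Let $x_0\in\Omega$, $\Lambda\ge1$ and $0<r\le c_1D/6$. Then
\[
\inf_{R\in\cR}\|u-R\|_{\Omega\cap B(x_0,\Lambda r)}\le C_\Lambda X_r\big(u;\Omega\cap B(x_0,C_\Lambda r)\big).
\]
\end{lemma}

\begin{proof}
By (U1) there is a ball $B(z,6r)\subset\Omega$ with $|z-x_0|\le Cr$. Take $R$ from \eqref{PK} on this ball. Given $y_0\in\Omega\cap B(x_0,\Lambda r)$, join $y_0$ to $z$ by a curve as in \eqref{unif}. As long as $|y_k-z|>r$, let $y_{k+1}$ be the first later point of the curve at distance $r$ from $y_k$. Each step uses length at least $r$, so the process stops after $n\le C_\Lambda$ steps, with $|y_n-z|\le r$.

For $k\ge1$, either $|y_k-z|\le r$, or both subarcs at $y_k$ have length at least $r$. In both cases $\delta(y_k)\ge r/a$. Apply Lemma \ref{prop} with $w=u-R$, $\beta=1/a$ and $U=\Omega\cap B(x_0,C_\Lambda r)$. It bounds the norm of $u-R$ on $\Omega\cap B(y_0,c_\Lambda r)$ by $C_\Lambda X_r(u;U)$. At most $C_\Lambda$ such sets cover $\Omega\cap B(x_0,\Lambda r)$.
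\end{proof}

If $\Omega$ is bounded, choose $z_0$ with $\delta(z_0)\ge c_1D$, and put $B^*=B(z_0,c_1D/4)$ and $\Pi=\Pi_{B^*}$. If $\Omega$ is unbounded, put $\Pi=0$.

\begin{theorem}[\textbf{Extension operator}]\label{ext}
There are $c_0=c_0(d,a)\in(0,1)$ and a linear operator $E$ with the following properties, where $r_0=c_0D\in(0,\infty]$. If $u\in L^p(\Omega;\R^d)$ and $\Pi u=0$, then $Eu=u$ in $\Omega$, $\|Eu\|\le C\|u\|_\Omega$, and
\begin{equation}\label{extr}
X_r(Eu)\le CX_r(u;\Omega)\qquad\text{for all finite } r\in(0,r_0].
\end{equation}
If $\Omega$ is bounded, then also $\|u\|_\Omega\le CX_{r_0}(u;\Omega)$.
\end{theorem}

\begin{proof}
\textbf{Step 1: construction.} Take a Whitney decomposition of $\R^d\setminus\overline\Omega$ into cubes $Q$ of diameter $\ell_Q$, with $\ell_Q\le\dist(Q,\Omega)\le4\ell_Q$. Let $\{\varphi_Q\}$ be the associated partition of unity, with $\varphi_Q$ supported in $Q^+=\frac98Q$ and $|\nabla\varphi_Q|\le C/\ell_Q$ \cite[Chapter VI]{Stein}. Call $Q'$ a neighbor of $Q$ if $(Q')^+$ meets $Q$. A cube has at most $C$ neighbors, all of comparable size.

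If $\ell_Q\le D$, use (U1) to find $z_Q$ with $\delta(z_Q)\ge c_1\ell_Q$ and $\dist(z_Q,Q)\le5\ell_Q$, and put $B_Q=B(z_Q,c_1\ell_Q/4)$. If $\ell_Q>D$, put $B_Q=B^*$. Define
\[
Eu=u\ \text{ in }\Omega,\qquad Eu=\sum_Q\varphi_Q\,\Pi_{B_Q}u\ \text{ in }\R^d\setminus\overline\Omega .
\]
Then $ER=R$ for $R\in\cR$. For fixed small $c$ and large $C$, the sets
\[
U_Q=\{y\in\Omega:\ \delta(y)>c\ell_Q,\ \dist(y,Q)<C\ell_Q\}
\]
have bounded overlap, because $y\in U_Q$ forces $\ell_Q\asymp\delta(y)$ and $\dist(y,Q)\le C\delta(y)$.

If $\ell_Q\le D$, then $B_Q\subset U_Q$ and $\|\Pi_{B_Q}w\|_{Q^+}\le C\|w\|_{B_Q}$. This gives $\|Eu\|\le C\|u\|_\Omega$ when $\Pi u=0$, since the cubes with $\ell_Q>D$ then contribute nothing. It also gives, for every $w$,
\begin{equation}\label{loc}
\|Ew\|_{B(x,\rho)}\le C\|w\|_{\Omega\cap B(x,C\rho)}\qquad(x\in\Omega,\ 2\rho\le D),
\end{equation}
because only cubes with $\ell_Q\le2\rho$ enter the left side.

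\textbf{Step 2: bonds far from $\Omega$.} Let $Q'$ be a neighbor of $Q$ with $B_{Q'}\ne B_Q$. Both balls have radius comparable to $\ell_Q$ and lie within $C\ell_Q$ of $Q$. By \eqref{unif} and (U2) they are the ends of a chain of at most $C$ balls with the following properties. The radii are comparable to $\ell_Q$, the doubled balls lie in $U_Q$, and any two consecutive balls contain a common ball of radius $c\ell_Q$.

Fix $\Lambda=\Lambda(d,a)>1$ so large that these radii are at least $6r$ whenever $5\ell_Q\ge(\Lambda-1)r$. For such $Q$, apply \eqref{PK2} to each ball of the chain and compare consecutive projections on the common balls. We get
\[
\|\Pi_{B_{Q'}}u-\Pi_{B_Q}u\|_Q\le C\frac{\ell_Q}r\,X_r(u;U_Q).
\]
On $Q$ we have $e(Eu)=\sum_{Q'}\sym\big((\Pi_{B_{Q'}}u-\Pi_{B_Q}u)\otimes\nabla\varphi_{Q'}\big)$. Hence $r\|e(Eu)\|_Q\le CX_r(u;U_Q)$.

If $\dist(x,\Omega)>\Lambda r$, the segment $[x,x+r\omega]$ meets only cubes with $5\ell_Q\ge(\Lambda-1)r$. Integrating along segments as in \eqref{seg}, we see that these bonds contribute to $X_r(Eu)^p$ at most
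\[
r^p\sum_{5\ell_Q\ge(\Lambda-1)r}\|e(Eu)\|_Q^p\le C^pX_r(u;\Omega)^p .
\]

\textbf{Step 3: the remaining bonds.} Choose $c_0\le c_1/6$ with $2(\Lambda+3)c_0\le1$, and let $r\le r_0$. Let $\{x_i\}$ be a maximal $r$-separated subset of $\Omega$. Each bond $(x,x+r\omega)$ with $\dist(x,\Omega)\le\Lambda r$ lies in one of the balls $B^i=B(x_i,(\Lambda+3)r)$. By \eqref{loc} and Lemma \ref{bdry},
\[
X_r(Eu;B^i)\le2\inf_R\|E(u-R)\|_{B^i}\le CX_r\big(u;\Omega\cap B(x_i,Cr)\big).
\]
Summing $p$-th powers and using Step 2 proves \eqref{extr}.

Finally let $\Omega$ be bounded. Lemma \ref{bdry}, with $r=r_0$ and with $2/c_0$ in place of $\Lambda$, gives $R\in\cR$ with $\|u-R\|_\Omega\le CX_{r_0}(u;\Omega)$. Since $R=-\Pi(u-R)$, we also have $\|R\|_\Omega\le C\|u-R\|_\Omega$.
\end{proof}

\section{A characterization of the best constant}\label{s5}

\subsection{The upper bound}
We may assume $\mathsf A<\infty$. Subtracting $\Pi u$, we may also assume $\Pi u=0$. Let $g(r)=g(r,Eu)$. By Proposition \ref{Kfun} and Theorem \ref{ext},
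\begin{equation}\label{g1}
g(r)\le CX_r(u;\Omega)\qquad(r\le r_0).
\end{equation}
If $\Omega$ is bounded, we have in addition
\begin{equation}\label{g2}
\sup_{r>0}g(r)\le\|Eu\|\le C\|u\|_\Omega\le CX_{r_0}(u;\Omega)\le Cg(r_0).
\end{equation}
We claim that
\begin{equation}\label{claim}
[u]_{\cW}\le C\mathsf A\,\|g\|_{L^p(m)}.
\end{equation}
Since $W_r(u;\Omega)\le W_r(Eu)$, Proposition \ref{Kfun} gives this with $p^*$ in place of $\mathsf A$. It remains to obtain the factor $\Psi_p(N)$ when $N<\infty$.

Put $\tilde g(r)=g(\min\{r,D\})$. Then $g\le C\tilde g$, by \eqref{g2} in the bounded case. As a function of $r^p$, the quantity $\tilde g(r)^p$ is concave, nondecreasing and bounded. It vanishes at $0+$ and is constant for $r\ge D$. Therefore
\[
\tilde g(r)^p=\int\min\{r,t\}^p\dd\nu(t)
\]
for a nonnegative measure $\nu$ carried by the finite $t\in(0,D]$. By Tonelli's theorem and \eqref{defN},
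\[
\int\big(2^{-Nj}\tilde g(2^{Nj}r)\big)^p\dd m(r)=\int\Theta(2^{-Nj}t)^p\dd\nu(t)\le2^{-jp}\int\Theta(t)^p\dd\nu(t)=2^{-jp}\|g\|_{L^p(m)}^p .
\]
Propositions \ref{marchaud} and \ref{Kfun} now give $\|W_r(Eu)\|_{L^p(m)}\le C\Psi_p(N)\sum_j2^{-j}\|g\|_{L^p(m)}$. This proves \eqref{claim}.

If $\Omega$ is unbounded, \eqref{claim} and \eqref{g1} give the upper bound in Theorem \ref{main}. If $\Omega$ is bounded, then \eqref{g2} gives
\begin{equation}\label{tail}
\|g\|_{L^p(m)}^p\le\int_{(0,r_0]}g^p\dd m+C^p\,m((r_0,D))\,g(r_0)^p .
\end{equation}
Since $g(r)/r$ is nonincreasing, $g(r_0)^p\int_{(0,r_0]}r^p\dd m\le r_0^p\int_{(0,r_0]}g^p\dd m$. With \eqref{g1} we conclude that $\|g\|_{L^p(m)}^p\le C^p(1+b)[u]_{\cX}^p$, as required. \qed

\subsection{The lower bound}
Let $I=(0,1)^d$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis.

\begin{lemma}\label{example}
There is $n_0=n_0(d)\geq2$ with the following property. For every integer $n$ with $n_0\le n\le p^*$ there is a Lipschitz field $u$, supported in $\overline I$, such that $\|u\|+\|e(u)\|\le C$ and
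\[
W_r(u-R;I)\ge cnr\qquad\text{for all }R\in\cR,\ 0<r\le\eta_n .
\]
Here $\eta_n=(2n^2)^{-n}/8$ if $p\le2$, and $\eta_n=e^{-n}/8$ if $p>2$.
\end{lemma}

\begin{proof}
\textbf{The case $p\le2$.} Put $\lambda=2n^2$ and $h_k=\lambda^{-k}/2$. Let $\mathcal Q_k$ be the standard grid of cubes of side $h_k$, and let $\Sigma_k$ be the union of their faces. The function $\zeta_k(t)=\dist(t,\lambda^{-k}\mathbb Z)$ has slope $+1$ and $-1$ alternately on intervals of length $h_k$. Let $(i_k,j_k)=(1,2)$ for odd $k$ and $(i_k,j_k)=(2,1)$ for even $k$. Define
\[
f_0=\mathbf 1_I,\qquad f_k(x)=f_{k-1}(x)\big(1+\zeta_k'(x_{i_k})\big).
\]
Since $h_{k-1}$ is a multiple of the period of $\zeta_k$, we have $f_k=2^k\mathbf 1_{A_k}$ almost everywhere. Here $A_k\subset A_{k-1}$ is a union of cubes of $\mathcal Q_k$, and $|A_k|=2^{-k}$. In particular $\|f_k\|=2^{k(1-1/p)}\le2$ for $k\le n\le p^*$. Let
\[
u(x)=\sum_{k=1}^nf_{k-1}(x)\,\min\{\zeta_k(x_{i_k}),\dist(x,\Sigma_{k-1})\}\,\mathbf e_{j_k}.
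\]
This field is Lipschitz, and $\|u\|\le2\sum h_k\le C$.

The gradient of the $k$-th term equals $(f_k-f_{k-1})\,\mathbf e_{j_k}\otimes\mathbf e_{i_k}$ except within distance $h_k$ of $\Sigma_{k-1}$. The exceptional set fills a fraction at most $2d/\lambda$ of each cube of $\mathcal Q_{k-1}$, and on it the discrepancy is at most $2f_{k-1}$. Hence $\nabla u=M+Z$, where
\[
M=\sum_{k=1}^n(f_k-f_{k-1})\,\mathbf e_{j_k}\otimes\mathbf e_{i_k},\qquad\|Z\|\le4n(2d/\lambda)^{1/p}\le C .
\]
The symmetric part telescopes: $\sym M=(f_n-f_0)\sym(\mathbf e_1\otimes\mathbf e_2)$. Thus $\|e(u)\|\le C$.

On $A_{k-1}\setminus A_k$, a set of measure $2^{-k}$, the $(j_k,i_k)$ entry of $M$ is the finite sum $-2^{k-1}+2^{k-3}+2^{k-5}+\cdots$. Its modulus is at least $2^k/3$. So $\|M\|_{L^1}\ge n/3$. Since $\int_IM=0$, it follows that $\|M-A\|_{L^1(I)}\ge n/6$ for every constant matrix $A$.

Let $A=\nabla R$ and $r\le h_n/4=\eta_n$. The matrix $M$ is constant on each cube of $\mathcal Q_n$. For almost every $\omega$, and almost every $x$ in the concentric cube of half the side,
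\[
(u-R)(x+r\omega)-(u-R)(x)=r(M(x)-A)\omega+\int_0^rZ(x+t\omega)\omega\dd t .
\]
Therefore $W_r(u-R;I)\ge cr\|M-A\|_{L^1(I)}-r\|Z\|\ge(cn-C)r$. This suffices if $n_0$ is large.

\textbf{The case $p>2$.} Let $y$ denote position relative to the center of $I$, and let $J=\mathbf e_2\otimes\mathbf e_1-\mathbf e_1\otimes\mathbf e_2$. Put
\[
u=\min\Big\{n,\ \log_+\frac1{4|y|}\Big\}\,Jy .
\]
Then $|u|+|e(u)|\le C$. We have $\nabla u=nJ$ on a ball of radius $2\eta_n$ in $I$, and $\nabla u=0$ on another such ball. On one of the two, $u-R$ is affine with gradient of norm at least $n/2$. Hence $W_r(u-R;I)\ge cnr\,\eta_n^{d/p}$ for $r\le\eta_n$. Finally $\eta_n^{d/p}\ge c$, because $n\le p$.
\end{proof}

We now prove the lower bound in Theorem \ref{main}. By (U1), for each finite $t\le D$ the domain $\Omega$ contains a closed cube of side $\ell t$, where $\ell=c_1/\sqrt d$. Let $n$ be an integer with
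\begin{equation}\label{choice}
n_0\le n\le\min\{p^*,c_2\Psi_p(N)\},
\end{equation}
where $c_2=c_2(d,a)\in(0,1)$ is small. If there is no such $n$, then $\mathsf A\le C$, and the trivial bound $\mathsf C\ge1$ suffices.

Let $k$ be the least integer with $2^{-k}\le\ell\eta_n/4$. Then $2\le k\le Cn\log n$ if $p\le2$, and $2\le k\le Cn$ if $p>2$. So $k<N$ if $c_2$ is small enough. By the definition of $N$ there is a finite $t\le D$ such that $t'=2^{-k}t$ satisfies $\Theta(t')>\frac12\Theta(t)$. Since $4t'\le t$,
\[
\min\{r,t'\}\le r\mathbf 1_{r\le4t'}+\tfrac14\min\{r,t\}.
\]
Minkowski's inequality then gives
\begin{equation}\label{mass}
\Big(\int_{(0,4t']}r^p\dd m\Big)^{1/p}\ge\tfrac14\Theta(t).
\end{equation}

Put $L=\ell t$ and $u_L(x)=L^{1-d/p}u((x-x_0)/L)$, where $u$ comes from Lemma \ref{example} and $x_0+L\overline I\subset\Omega$. Then $\|u_L\|\le Ct$ and $\|e(u_L)\|\le C$, so $X_r(u_L)\le C\min\{r,t\}$. On the other hand, $W_r(u_L-R;\Omega)\ge cnr$ for $r\le\eta_nL$, and $4t'\le\eta_nL$. With \eqref{mass} we obtain
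\begin{equation}\label{test}
\|u_L\|\le Ct,\qquad[u_L]_{\cX}\le C\Theta(t),\qquad\inf_{R\in\cR}[u_L-R]_{\cW}\ge cn\,\Theta(t).
\end{equation}
As $0<\Theta(t)<\infty$, this shows that $\mathsf C\ge cn$ for every $n$ satisfying \eqref{choice}. Hence $\mathsf C\ge c\mathsf A$, and Theorem \ref{main} is proved. \qed

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{spaces}]
Suppose $\mathsf A<\infty$, which is always the case for $p>1$. If $\Omega$ is unbounded, Theorem \ref{main} gives $\cX=\cW$. If $\Omega$ is bounded, apply \eqref{claim}, \eqref{tail} and \eqref{g1} to $u-\Pi u$, and use $g(r_0)\le C\|u\|_\Omega$. This shows that $u-\Pi u\in\cW$ whenever $u\in\cX$. Rigid motions belong to $\cW$, so $\cX=\cW$.

Now let $p=1$, $D<\infty$ and $N=\infty$. Then \eqref{test} is available for arbitrarily large $n$. Since $\Theta(t)/t$ is nonincreasing, $t\le D\,\Theta(t)/\Theta(D)$. So \eqref{test} shows that the norms of $\cX$ and $\cW$ are not equivalent. By the open mapping theorem, $\cX\ne\cW$.
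\end{proof}

\begin{proof}[Proof of Corollary \ref{frac}]
Up to a constant factor, $\dd m=r^{-1-sp}\dd r$ on $(0,D)$. In the bounded case $b\le p\log(1/c_0)$, so $(1+b)^{1/p}\le C$. For $t\le D$,
\[
\Theta(t)^p=t^{p(1-s)}\psi(t),\qquad\psi(t)=\frac1{p(1-s)}+\int_1^{D/t}\rho^{-1-sp}\dd\rho .
\]
With $y=(1-s)k$ we have $\psi(t)\le\psi(2^{-k}t)\le\psi(t)+k\le(1+y)^p\psi(t)$. Hence
\[
2^{-y}\le\frac{\Theta(2^{-k}t)}{\Theta(t)}\le(1+y)2^{-y}.
\]
It follows that $1/(1-s)\le N\le\lceil3/(1-s)\rceil$. Now apply Theorem \ref{main}.
\end{proof}

We close with two examples concerning the hypotheses.

\begin{remark}\label{rem1}
Without radial symmetry the equivalence can fail, for every $p$ and every $\Omega$. Write $z=(z_1,z')$. Let $K(z)=|z|^{p+1-2d}$ on the cusp $\{|z'|<z_1^2<1\}$, and $K=0$ elsewhere. Then $K\in L^1$ and $\int K|z|^{-p}=\infty$. On the cusp $|\mathbf e_2\cdot z|\le|z|^2$, so $[f\mathbf e_2]_{\cX}\le2\|K\|_{L^1}^{1/p}\|f\|_\Omega$ for every scalar $f$. If $f$ is the indicator function of a ball shrinking to a point of $\Omega$, then $[f\mathbf e_2]_{\cW}/\|f\|_\Omega\to\infty$. Hence $\cX\ne\cW$.
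\end{remark}

\begin{remark}\label{rem2}
On a bounded domain, \eqref{korn} can fail if there are only long bonds. Let $\Omega=B_1$ and let $m$ be the unit mass at $3/2$, so that $N=2$ and $b=\infty$. Let $u=\mathbf 1_F\,\mathbf e_2$, where $F=B((\frac12+2\varepsilon)\mathbf e_1,\varepsilon)$. Every bond that meets $F$ at an endpoint makes an angle $O(\sqrt\varepsilon)$ with the $x_1$-axis. So $[u]_{\cX}\le C\sqrt\varepsilon\,[u]_{\cW}$, and $[u]_{\cW}>0$. For small $\varepsilon$, the bonds with no endpoint in $F$ give $[R]_{\cW}\le C[u-R]_{\cW}$ for all $R\in\cR$. Thus $[u]_{\cW}\le C\inf_R[u-R]_{\cW}$, and letting $\varepsilon\to0$ shows that $\mathsf C=\infty$.
\end{remark}

\end{document}
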